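# The Peak of the Color-Octet Quarkonium Spectrum at the $Z$ Pole at Order $\alpha_s^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order-$\alpha_s^3$ correction to the color-octet $^3S_1$ process $Z\to\psi q\bar q$ is calculated for $E_\psi\ll M_Z$, the region that contains the peak of the energy spectrum. The result is exact in the velocity of the $\psi$ and in the number of colors, and includes all non-logarithmic terms. At the scale $\mu=2m_c$ it roughly doubles the lowest-order rate between threshold and the peak.

---

In nonrelativistic QCD (NRQCD) [1], a quarkonium can be formed from a heavy quark pair that was created in a color-octet state. The most important case is a gluon turning into a $^3S_1$ octet pair [2]. The corresponding matrix element has to be fitted to data, so its universality can only be tested by comparing processes. Decays of the $Z$ are well suited to this, because no parton distributions enter.

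Cheung, Keung and Yuan [3], and independently Cho [4], computed the dominant octet process $Z\to\psi q\bar q$ at order $\alpha_s^2$. Its signature is a peak at an energy of about twice the $\psi$ mass. Later work added logarithms to this result. Evolution effects were studied in Ref. [5], and Boyd, Leibovich and Rothstein [6] summed the leading collinear and double logarithms. Marchesini and Mueller [7] showed that the leading single logarithms for a slow heavy quark pair obey the BFKL equation.

Fixed-order calculations have advanced in neighboring problems. The color-singlet rate is known at next-to-leading order (NLO) [8]. The octet fragmentation function of the gluon is known at NLO [9] and, away from its endpoint, at the following order [10]. Fragmentation does not apply at the peak, however, where the $\psi$ is only moderately relativistic. The NLO octet calculations of Ref. [11] take $Z\to\psi g$ as the Born process, so they contain $Z\to\psi q\bar q$ at tree level. To our knowledge the radiative correction to the peak has not been calculated.

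In this Letter we obtain that correction, at leading power in $E_\psi/M_Z$ and for arbitrary $E_\psi/M_\psi$. The calculation can be done analytically because the octet pair emits a real gluon exactly as a massive Yang–Mills vector does, and because only one box integral is needed. At large velocity the result is checked against the known fragmentation function and two-loop splitting kernel.

We write $Q=M_Z$ and $M=2m$, with $m$ the pole mass of the heavy quark, and
$$E_\psi=M\cosh\eta,\qquad z=2E_\psi/Q .$$
NRQCD factorization expresses the width as $d\Gamma=\sum_n d\hat\Gamma_n\langle O_n^\psi\rangle$. We compute the term proportional to $\langle O_8\rangle\equiv\langle O^\psi_8(^3S_1)\rangle$, at lowest order in the relative velocity of the heavy quarks. For $z\ll1$ the spectrum of Ref. [3] becomes
$$\frac{d\Gamma^{(0)}}{d\eta}=\frac{16\alpha_s^2}{9}\,\Gamma_{q\bar q}\,\frac{\langle O_8\rangle}{M^3}\;\eta\tanh\eta . \tag{1}$$
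The corresponding $d\Gamma/dz$ peaks at $\eta\tanh\eta=1$, which is $z\simeq0.12$ for the $J/\psi$.

Our result for the next order is
$$\frac{d\Gamma}{d\eta}=\frac{16\alpha_s^2(\mu)}{9}\,\Gamma_{q\bar q}\,\frac{\langle O_8\rangle}{M^3}\Big[f(1)+\frac{\alpha_s}{4\pi}\,C(\eta)\Big], \tag{2}$$
up to terms suppressed by a power of $z$. Here $\Gamma_{q\bar q}$ includes its own QCD correction, and
$$f(t)=\zeta\tanh\zeta,\qquad \sinh\zeta=\sqrt t\,\sinh\eta , \tag{3}$$
so that $f(1)=\eta\tanh\eta$. The correction is
$$C(\eta)=\Big[2\beta_0\ln\frac{\mu^2}{M^2}+c_0\Big]f(1)+C_A\tanh\eta\int_0^\eta dy\,\Big[s(r)-2\ln r\,\ln\frac{rQ^2}{M^2}\Big]+h(\eta), \tag{4}$$
where $r=\cosh^2y/\cosh^2\eta$, $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$, and
$$c_0=C_A\Big(\frac{182}9+\frac{32}3\ln2\Big)-16C_F-\frac{40}9T_Fn_f-\frac{64}9T_F . \tag{5}$$
The coupling is the $\overline{\rm MS}$ coupling with $n_f$ light flavors. The last term of $c_0$ is the loop of the heavy quark itself, and loops of heavier quarks are treated as decoupled. The function $s$ is
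$$s(r)=\frac2r\big[I(r)+\ln r-2\big]-6I(r)+2\ln r-4\,{\rm Li}_2(1-r)-2\Phi(r)+\frac{4\pi^2}3, \tag{6}$$
with
$$I(r)=\frac{{\rm Li}_2(\sqrt r)-{\rm Li}_2(-\sqrt r)-\ln r\,{\rm artanh}\sqrt r}{\sqrt r},\qquad \Phi(r)={\rm Li}_2(-r)+\ln r\ln(1+r).$$
The last term of Eq. (4) comes from three-jet events:
$$h=2C_A\!\int_0^1\!dt\,A(t)\frac{f(t)-tf(1)}{t(1-t)}+C_A\Big(\frac{4\pi^2}3-\frac{19}2\Big)f(1)+(2C_F-C_A)\!\int_0^1\!dt\,B(t)\big[f(t)-f(1)\big], \tag{7}$$
where
$$A(t)=\ln[t(1-t)]-\frac32+\frac{2(1-t)}{t^2}\big[(2-t)\ln(1-t)+2t\big],\qquad B(t)=-\frac{2\ln(1-t)+2t+t^2}{t^3(1-t)} .$$

To derive these formulas we take $Q\to\infty$ at fixed $\eta$. The pair, of momentum $P$, then couples to the energetic partons only through eikonal vertices. Graphs in which the $Z$ couples to a constituent of the pair, directly or through a closed quark loop that also emits the pair, have no soft pole and are power suppressed. Primary quark masses matter only inside a cone of angle $m_q/Q$, so the result holds for all five flavors.

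At tree level the emission from massless partons $p_i$ is proportional to
$$\sum_{i<j}(-2{\bf T}_i\cdot{\bf T}_j)\,w_{ij},\qquad w_{ij}=\frac{p_i\cdot p_j}{(p_i\cdot P)(p_j\cdot P)} .$$
One Feynman parameter gives the average over the direction of $P$ (compare Ref. [7]):
$$\tfrac12M^2\sinh^2\!\eta\;\overline{w_{ij}}=\int_0^1\frac{dx\;t_{ij}\sinh^2\eta}{1+4x(1-x)t_{ij}\sinh^2\eta}=f(t_{ij}),\qquad t_{ij}=\sin^2\frac{\theta_{ij}}2 . \tag{8}$$
For two back-to-back partons we use lightlike vectors $n,\bar n$ with $n\cdot\bar n=2$, and set
$$m_T^2=M^2+p_T^2,\qquad r=M^2/m_T^2,\qquad \beta^2=1-r .$$
Then $w_{12}=2/m_T^2$ and $E_\psi=m_T\cosh y$, where $y$ is the rapidity of the pair. A correction factor $F(r)$ therefore replaces $f(1)$ by $\tanh\eta\int_0^\eta dy\,F(r)$.

We divide the phase space of an additional gluon at a transverse momentum $\Lambda$, with $E_\psi\ll\Lambda\ll Q$. Above $\Lambda$ the gluon is much harder than the pair and acts as a third eikonal line. Below $\Lambda$ it is either soft, or energetic and collinear. In the second case it leaves the color current seen by the pair unchanged.

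Among the virtual terms and the real terms below $\Lambda$, some are products of the Born emission factor and a correction to $Z\to q\bar q$. By unitarity these add up to the Born factor times $\Gamma_{q\bar q}$ minus the three-jet width above $\Lambda$. The terms that remain are the one-loop soft current and the correlated part of the double-soft current. Hence
$$C(\eta)=\tanh\eta\int_0^\eta dy\,\big[2v(r)+C_AR(r)\big]+H(\eta), \tag{9}$$
where $v$, $R$ and $H$ denote the virtual, soft real and three-jet terms. We compute them in Feynman gauge in $d=4-2\epsilon$ dimensions. Both $v$ and $R$ are given at $\mu=M$, since the $\mu$ dependence follows from the factor $\alpha_s^2$. The relative momentum of the heavy quarks is set to zero before integration, which omits the Coulomb region that belongs to $\langle O_8\rangle$ [12].

Both $v$ and $R$ need the vertex for two off-shell gluons $(k_1,\mu,b)$ and $(k_2,\nu,c)$ to form a pair with momentum $P=k_1+k_2$, polarization $e$ and color $a$. Define $q=(k_2-k_1)/2$ and
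$$D=q^2-m^2=-k_1\cdot k_2=\tfrac12(k_1^2+k_2^2-M^2),$$
$$U^{\mu\nu}=e^\nu k_2^\mu-e^\mu k_1^\nu-(e\cdot q)\,g^{\mu\nu},\qquad X^{\mu\nu}=e^\nu k_1^\mu-e^\mu k_2^\nu .$$
The three-gluon vertex contracted with $e$ is $V=2U+X$. The heavy quark line gives
$${\rm Tr}\big[\slashed e\,(\slashed P/2+m)\gamma^\mu(\slashed q+m)\gamma^\nu\big]=4mU^{\mu\nu}.$$
This is odd under exchange of the gluons, so only $f^{abc}$ occurs. In the normalization of the three-gluon vertex, the sum of the three graphs is
$$\mathcal T^{\mu\nu}=V^{\mu\nu}+\frac{M^2}{D}U^{\mu\nu}=X^{\mu\nu}+\frac{k_1^2+k_2^2}{D}\,U^{\mu\nu}. \tag{10}$$
It vanishes for two physical gluons, as is well known.

We begin with the virtual term, defined so that the amplitude is multiplied by $1+\alpha_sv/4\pi$. Only its real part is needed. Loops confined to the Wilson lines are scaleless. Symmetry under $n\leftrightarrow\bar n$ makes the amplitude proportional to $e\cdot j$, where $j=n/n\cdot P-\bar n/\bar n\cdot P$. We may therefore project with $e=j$, in the frame $n\cdot P=\bar n\cdot P=m_T$. Let $\int$ denote $-16\pi^2i\int d^dk_1/(2\pi)^d$ with the $\overline{\rm MS}$ factor, and put
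$$x=\frac{n\cdot k_1}{m_T},\qquad \bar x=\frac{\bar n\cdot k_2}{m_T},\qquad \mathcal B=\frac1{k_1^2k_2^2},\qquad \mathcal G=\frac1D\Big(\frac1{k_1^2}+\frac1{k_2^2}\Big).$$
All denominators carry $+i0$, and $\mathcal T/(k_1^2k_2^2)=X\mathcal B+U\mathcal G$.

Consider the graphs in which two gluons leave the Wilson lines. The required contractions are
$$X^{nn}=-U^{nn}=(e\cdot n)\,n\cdot(k_1-k_2),\qquad X^{n\bar n}=2(x+\bar x),\qquad U^{n\bar n}=2,\qquad j^2=-4/m_T^2 .$$
The color factors are $f^{abc}T_1^bT_1^c=-f^{abc}T_1^bT_2^c=\frac i2C_AT_1^a$. Emission from the same line and from opposite lines gives, respectively,
$$-\frac{C_A}2\int\Big(2-\frac1x\Big)(\mathcal B-\mathcal G)\qquad\text{and}\qquad-\frac{C_A}4\int\Big[\Big(\frac1x+\frac1{\bar x}\Big)\mathcal B+\frac{\mathcal G}{x\bar x}\Big].$$
The terms $\mathcal B/x$ cancel, and the sum is
$$v_W=-\frac{C_A}4\int\Big[4\mathcal B-4\mathcal G+\frac{2\mathcal G}x+\frac{\mathcal G}{x\bar x}\Big]. \tag{11}$$

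Set $M=1$ and $l=\ln2$, and leave the factor $\exp(\epsilon\gamma_E)$ implicit. One Feynman parameter gives
$$\int\mathcal B=\frac1\epsilon+2,\qquad \int\mathcal G=\frac2\epsilon+4+4l,$$
$$\int\frac{\mathcal G}x=4^\epsilon\Gamma(\epsilon)\int_0^1du\,u^{-2\epsilon}\Big(\frac2u+\frac2{2-u}\Big)=-\frac1{\epsilon^2}+\frac{\pi^2}4 . \tag{12}$$
The two terms of $\mathcal G$ contribute equally to the box. We combine $k_1^2$ and $D$ with a parameter $2\xi$, and the eikonal denominators with two parameters on the half line. One of the latter integrates at once, leaving
$$\int\frac{\mathcal G}{x\bar x}=-4\Gamma(1+\epsilon)\int_0^{1/2}d\xi\int_0^\infty d\tau\,\frac{(\xi^2-\tau-i0)^{-1-\epsilon}}{r\tau+\xi(1-\xi)} .$$
The only singularity is at $\xi\to0$, where the regions $\tau\sim\xi^2$ and $\tau\sim\xi$ contribute. Subtracting these and setting $\epsilon=0$ in the remainder, the real part is
$$4\int_0^{1/2}\frac{d\xi}\xi\Big[\Gamma(\epsilon)\xi^{-2\epsilon}+\Gamma(-\epsilon)\Gamma^2(1+\epsilon)\cos\pi\epsilon\,\Big(\frac r\xi\Big)^\epsilon\Big]+4\int_0^{1/2}d\xi\Big[\frac{\ln(1-\xi)}\xi-\frac{\beta^2}{1-\beta^2\xi}\ln\frac{r\xi}{1-\xi}\Big].$$
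With $r\xi/(1-\xi)$ as the variable in its last term, the second integral equals $\frac12l^2-l\ln r+\Phi(r)$. Thus
$$\int\frac{\mathcal G}{x\bar x}=\frac2{\epsilon^2}+\frac{4\ln r}\epsilon+2\ln^2r-\frac{7\pi^2}6+4\Phi(r), \tag{13}$$
and
$$v_W=C_A\Big[\frac{1-\ln r}\epsilon-\frac12\ln^2r-\Phi(r)+\frac{\pi^2}6+2+4l\Big]. \tag{14}$$

The other virtual graphs correct the conversion of a single gluon into the pair. The gluon self-energy and charge renormalization give
$$v_\Pi=C_A\Big(-\frac2\epsilon+\frac{31}9\Big)-\frac{20}9T_Fn_f-\frac{32}9T_F .$$
The last term is the subtracted heavy quark loop, $8T_F\int_0^1du\,u(1-u)\ln(1-2u)^2$.

The abelian vertex has color factor $C_F-C_A/2$. It follows from the QED threshold factor $1-2\alpha/\pi$ [13] and the on-shell wave-function counterterm $-C_F(3/\epsilon+4+6l)$. Together the vertex and counterterm give
$$v_a=-8C_F-\frac{C_A}2\Big(\frac3\epsilon-4+6l\Big).$$
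The nonabelian vertex is $\frac12C_A\int V^{\mu\nu}U_{\mu\nu}/[(e\cdot e)\,k_1^2k_2^2D]$, where
$$V^{\mu\nu}U_{\mu\nu}=2(e\cdot e)(k_1^2+k_2^2-D)+2(d-2)(e\cdot q)^2 .$$
Under the integral, $(e\cdot q)^2\to(e\cdot e)(k_1^2k_2^2-D^2)/(d-1)$. Using $\int1/D=\frac14(1/\epsilon+1+2l)$ and $\int D\mathcal B=-\frac12\int\mathcal B$, we find
$$v_b=C_A\int\Big[\mathcal G-\mathcal B+\frac{d-2}{d-1}\Big(\frac1D-D\mathcal B\Big)\Big]=C_A\Big(\frac3{2\epsilon}+\frac83+\frac{13}3l\Big).$$
The four contributions add up to
$$v=-C_A\Big[\frac{1+\ln r}\epsilon+\frac12\ln^2r+\Phi(r)-\frac{\pi^2}6\Big]+\frac{c_0}2 . \tag{15}$$

We turn to the emission of a real soft gluon of momentum $k$. In Eq. (10) put $k_2=-k$ and $k_1=K\equiv P+k$. The tensor $X$ drops out, because the gluon is transverse and the eikonal current is conserved. Including the propagator of $K$ gives
$$\frac{\mathcal T}{K^2}=\frac{V}{2P\cdot k}=\frac V{K^2-M^2} .$$
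The current for the pair and the gluon therefore has the same form as the current for two massless gluons [14]:
$$J^{\mu\nu}_{ab}=\tfrac12\{J_a^\mu(P),J_b^\nu(k)\}+if^{abc}\sum_iT_i^c\Big[\frac{p_i^\mu P^\nu-p_i^\nu k^\mu}{(P\cdot k)K_i}-\frac{a_i-b_i}{2K_i}\Big(\frac{p_i^\mu p_i^\nu}{a_ib_i}+\frac{g^{\mu\nu}}{P\cdot k}\Big)\Big]. \tag{16}$$
Here $J_a^\mu(k)=\sum_iT_i^ap_i^\mu/p_i\cdot k$, $a_i=p_i\cdot P$, $b_i=p_i\cdot k$ and $K_i=a_i+b_i$.

Contracting Eq. (16) with $P_\mu$ or $k_\nu$ never produces $P^2$. The current is thus conserved, as in the massless case, and both polarization sums can be replaced by the metric. In the square, $P^2$ appears only in the product of two terms $p_i^\mu P^\nu$. The correlated part is then $C_FC_A(2S_{12}-S_{11}-S_{22})$, where $S_{ij}$ is the function of Catani and Grazzini [14] with one added mass term:
$$S_{ij}=\frac{(1-\epsilon)Z_{ij}-M^2p_i\cdot p_j}{(P\cdot k)^2K_iK_j}+\frac{p_i\cdot p_j}{2a_ia_jb_ib_j}\Big(2-\frac{Z_{ij}}{K_iK_j}\Big)\Big(\frac{Z_{ij}}{P\cdot k}-p_i\cdot p_j\Big)-\frac{2\,p_i\cdot p_j}{(P\cdot k)K_iK_j}, \tag{17}$$
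with $Z_{ij}=a_ib_j+a_jb_i$.

Let $k_T=\kappa m_T$, and let $Y$ and $\phi$ be the rapidity and azimuth of the gluon relative to the pair. Define
$$c=\cosh Y,\qquad S=\sinh Y,\qquad\sigma=c-\beta\cos\phi,\qquad\Pi=1+2\kappa c+\kappa^2 .$$
Dividing by the Born factor $4C_F/m_T^2$, we obtain
$$R=r^\epsilon\int_0^{\Lambda/m_T}2\kappa^{1-2\epsilon}d\kappa\int_{-\infty}^\infty dY\,\Big\langle\frac{2(1-\epsilon)S^2}{\sigma^2\Pi^2}+\frac2{\kappa^2}\Big(1-\frac{\kappa c}\Pi\Big)\Big(\frac c\sigma-1\Big)-\frac2{\kappa\sigma\Pi}-\frac r{\kappa^2\sigma^2\Pi}\Big\rangle . \tag{18}$$
The brackets denote the average over $\phi$ with weight $\sin^{-2\epsilon}\phi$. There is no collinear singularity.

The soft pole multiplies two integrals. We expand them in $\beta^2$, using $\langle\cos^{2n}\phi\rangle=(\frac12)_n/(1-\epsilon)_n$ and $\int dY\,c^{-2n}=\Gamma(n)/(\frac12)_n$:
$$\int dY\Big\langle\frac c\sigma-1\Big\rangle=\sum_{n\ge1}\frac{\Gamma(n)\beta^{2n}}{(1-\epsilon)_n}=-\ln r+\epsilon\Big[{\rm Li}_2(1-r)+\frac12\ln^2r\Big]+O(\epsilon^2),$$
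$$r\int dY\langle\sigma^{-2}\rangle=2r\sum_{n\ge0}\frac{n!\,\beta^{2n}}{(1-\epsilon)_n}=2-2\epsilon\ln r+O(\epsilon^2). \tag{19}$$
With $\chi=Y\coth Y$, the $\kappa$ integrals are
$$\int_0^\infty\frac{d\kappa}\Pi=\frac YS,\qquad\int_0^\infty\frac{\kappa\,d\kappa}{\Pi^2}=\frac{\chi-1}{2S^2},\qquad\int_0^\infty\frac{d\kappa}{\kappa^{1+2\epsilon}\,\Pi}=-\frac1{2\epsilon}-\chi+O(\epsilon).$$
In four dimensions $\langle\sigma^{-1}\rangle=1/\Omega$ and $\langle\sigma^{-2}\rangle=c/\Omega^3$, where $\Omega^2=S^2+r$. It follows that
$$R=\frac{2(1+\ln r)}\epsilon-2\ln r\ln\frac{\Lambda^2}{M^2}-\ln^2r-2\,{\rm Li}_2(1-r)+\int dY\Big[\frac{2(1+r)\chi c-2c}{\Omega^3}-4\chi\Big(\frac c\Omega-1\Big)-\frac{4Y}{S\Omega}\Big]. \tag{20}$$

The remaining integrals are $\int dY\,c/\Omega^3=2/r$ and
$$\int\frac{Y\,dY}{S\Omega}=I,\qquad\int dY\frac{\chi c}{\Omega^3}=\frac{I+\ln r}r,\qquad\int dY\chi\Big(\frac c\Omega-1\Big)=I+\frac12{\rm Li}_2(1-r)-\frac{\pi^2}4 . \tag{21}$$
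To prove the first, multiply it by $\sqrt r$ and differentiate with respect to $r$. Integration by parts with $d(c/\Omega)/dY=-\beta^2S/\Omega^3$ gives $-\ln r/[2\sqrt r(1-r)]$. This is the derivative of $\sqrt r\,I(r)$, and both functions vanish at $r=0$. The second integral equals $I-2\beta^2dI/dr$, because $c^2=\Omega^2+\beta^2$. The third vanishes at $r=1$, and its derivative is $-\frac12$ times the second.

The poles of Eqs. (15) and (20) cancel for every $r$, leaving
$$2v+C_AR=c_0+C_A\Big[s(r)-2\ln r\ln\frac{r\Lambda^2}{M^2}\Big]. \tag{22}$$

It remains to find the three-jet term. Let $x_1,x_2,x_3$ be the scaled energies of the quark, antiquark and gluon, so that $t_{ij}=(1-x_k)/(x_ix_j)$. The cut is $(1-x_1)(1-x_2)>\Lambda^2/Q^2$. The three-parton emission factor minus the two-parton one is
$$C_A\big[f(t_{13})+f(t_{23})\big]+(2C_F-C_A)f(t_{12})-2C_Ff(1).$$
In terms of $g(t)=f(t)-tf(1)$, which vanishes at $t=0$ and $t=1$, this gives
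$$H=\int d\rho\,\Big\{C_A\big[g(t_{13})+g(t_{23})+(t_{13}+t_{23}-1)f(1)\big]+(2C_F-C_A)\big[f(t_{12})-f(1)\big]\Big\}, \tag{23}$$
where $d\rho=dx_1dx_2\,(x_1^2+x_2^2)/[(1-x_1)(1-x_2)]$. Only the terms containing $g$ need the cut.

At fixed $t_{13}=t$ we have $x_1=(1-x_3)/(1-tx_3)$ and
$$d\rho=\frac{dt}{t(1-t)}\,\frac{dx_3}{x_3}\,(x_1^2+x_2^2).$$
The integral over $x_3$, from $\Lambda/[Q\sqrt{t(1-t)}]$ to 1, equals $\ln(Q^2/\Lambda^2)+A(t)$. At fixed $t_{12}=t$ we have $x_2=(1-x_1)/(1-tx_1)$, and the symmetry between $x_1$ and $x_2$ gives the weight
$$\frac2{1-t}\int_0^1\frac{x^2dx}{1-tx}=B(t).$$
Finally, $t_{13}+t_{23}-1=(1-x_1)(1-x_2)(2-x_3)/(x_1x_2x_3)$, and hence
$$\int d\rho\,(t_{13}+t_{23}-1)=-8\int_0^1dx\,\frac{x\ln(1-x)}{2-x}-\frac32=\frac{4\pi^2}3-\frac{19}2 .$$
Collecting these terms,
$$H=h(\eta)+2C_A\ln\frac{Q^2}{\Lambda^2}\int_0^1\frac{dt\,g(t)}{t(1-t)} . \tag{24}$$

For a soft gluon, $t_{13}=1-t_{23}=t$ and $w_{13}+w_{23}-w_{12}=w_{12}(c/\sigma-1)$. Average this identity over the direction of $P$ and integrate over the gluon rapidity, whose measure is $dt/[2t(1-t)]$. Equations (8) and (19) then give
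$$\int_0^1\frac{dt\,g(t)}{t(1-t)}=-\tanh\eta\int_0^\eta dy\,\ln r . \tag{25}$$
Thus $\Lambda$ cancels between Eqs. (22) and (24), and Eq. (9) becomes Eq. (4). The coefficient of $\ln Q^2$ is the first iteration of the kernel of Ref. [7].

The result simplifies for a fast $\psi$, where it can be compared with fragmentation. For $\eta\gg1$ we use
$$-\ln r\to2(\eta-y)-2\ln[1+\exp(-2y)],\qquad s(r)\xrightarrow{\,r\to0\,}\frac{22}3\ln r+\frac{2\pi^2}3-\frac{104}9 .$$
We also use $f(t)\to\eta+\frac12\ln t$ at fixed $t$, and $f\,dt/t=2\zeta\,d\zeta$ for the region of small $t$. Let $\ell=\ln(1/z)$. Up to terms independent of $\eta$, the $y$ integral in Eq. (4) and the three-jet term become
$$\tfrac43\eta^3+\big(4\ell-\tfrac{22}3\big)\eta^2+\big(\pi^2-\tfrac{104}9\big)\eta\qquad\text{and}\qquad C_A\Big[-\tfrac43\eta^3-3\eta^2+\big(\tfrac{\pi^2}3-\tfrac72\big)\eta\Big].$$
At $\mu=M$, therefore,
$$C\to C_A\Big(4\ell-\frac{31}3\Big)\eta^2+c_1\eta,\qquad c_1=c_0+C_A\Big(\frac{4\pi^2}3-\frac{271}{18}\Big), \tag{26}$$
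with $\eta=L/2-\ell$ and $L=\ln(Q^2/M^2)$.

Collinear factorization predicts the same $L$ dependence from independent inputs. Take moments $\int dz\,z^\omega$, so that a pole $\omega^{-k-1}$ corresponds to $\ell^k/k!$ in $z\,d\Gamma/dz$. In an expansion in $\alpha_s(M)/2\pi$, the $L$-dependent part of $4C_FC$ must be
$$L^2P_{gq}(\hat P_{gg}+P_{qq})+L\Big[2P^{(1)}_{gq}+2P_{gq}\big(d_g+c_q-\tfrac32C_F\big)+2P_{qq}d_q+c_g\hat P_{gg}\Big], \tag{27}$$
where $\hat P_{gg}=P_{gg}-\beta_0/2$. The known timelike kernels and coefficient functions [15] behave near $\omega=0$ as
$$P_{gq}=C_F\Big(\frac2\omega-\frac32\Big),\qquad\hat P_{gg}=C_A\Big[\frac2\omega-\frac{11}3+\Big(\frac{67}{18}-\frac{\pi^2}3\Big)\omega\Big],\qquad P_{qq}=O(\omega),$$
$$P_{gq}^{(1)}=C_FC_A\Big(-\frac8{\omega^3}+\frac6{\omega^2}+\frac{17}{9\omega}\Big),\qquad c_g=2C_F\Big(-\frac4{\omega^2}+\frac{19}4-\frac{\pi^2}3\Big),\qquad c_q=\frac32C_F .$$
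The quark fragmentation function $d_q$ is regular at $\omega=0$. The one-loop gluon fragmentation function of Ma, Qiu and Zhang [9], at scale $M$ and normalized to its Born term, has the moment
$$2d_g(\omega=0)=C_A\Big(\frac{26}3+\frac{2\pi^2}3+\frac{32}3\ln2\Big)-16C_F-\frac{40}9T_Fn_f .$$
With these inputs the poles of Eq. (27) are
$$C_FC_AL^2\Big(\frac4{\omega^2}-\frac{31}{3\omega}\Big)+2C_FL\Big[C_A\Big(-\frac{16}{\omega^3}+\frac{62}{3\omega^2}\Big)+\frac{2d_g+C_A(2\pi^2/3-7/2)}\omega\Big].$$
This agrees with Eq. (26) term by term, apart from the heavy quark loop, which the quoted $d_g$ does not contain. The agreement in $c_1$ tests the finite parts of the virtual, real and three-jet terms together.

At the opposite end of the spectrum, $\eta\to0$, we have $f(t)\to t\eta^2$ and $s(1)=\pi^2/2-4$. Since $\int_0^1(1-t)B\,dt=\frac32$, the ratio of Eq. (2) to Eq. (1) at threshold is
$$K_{\rm th}=1+\frac{\alpha_s}{4\pi}\Big[2\beta_0\ln\frac{\mu^2}{M^2}+C_A\Big(\frac{74}9+\frac{11\pi^2}6+\frac{32}3\ln2\Big)-19C_F-\frac{40}9T_Fn_f-\frac{64}9T_F\Big]. \tag{28}$$
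This contains no logarithm of $Q$. The first correction at threshold therefore cannot be obtained from any resummation of such logarithms.

We take the parameters of Ref. [3], $m_c=1.5$ GeV and $\alpha_s(2m_c)=0.253$, with $n_f=3$ and $\mu=M$. The bracket in Eq. (28) is then $65.6$, and $K_{\rm th}=2.3$. Near the peak, at $\sinh\eta=3/2$, a few-point quadrature by hand gives approximately $51$, $7$ and $-5$ for the three terms of Eq. (4). The ratio to the lowest order is then about $2.1$.

The correction is large mainly because of the constant $c_0$. A value of $\langle O_8\rangle$ fitted to the peak with the lowest-order formula at this scale would be about twice the value fitted with Eq. (2). So large a correction also means that higher orders may be important.

The same coefficient applies to the $\psi'$ and $\chi_c$, and to bottomonium with $n_f=4$, where the power corrections are larger. We have not computed the order-$\alpha_s^3$ terms suppressed by powers of $z$, so the total width at this order remains open. The other NRQCD channels have separate coefficients and must be added in a comparison with data.

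In closing, we have extended the color-octet $^3S_1$ spectrum in $Z$ decay from order $\alpha_s^2$ to order $\alpha_s^3$ throughout the region $E_\psi\ll M_Z$. Equations (2)–(7) reproduce the logarithms required by BFKL evolution and by fragmentation, and supply the full velocity dependence that neither determines. The correction should be included when the peak is used to test the universality of the octet matrix element.

---

[1] G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D **51**, 1125 (1995).

[2] E. Braaten and S. Fleming, Phys. Rev. Lett. **74**, 3327 (1995).

[3] K. Cheung, W.-Y. Keung and T. C. Yuan, Phys. Rev. Lett. **76**, 877 (1996), hep-ph/9509308.

[4] P. Cho, Phys. Lett. B **368**, 171 (1996).

[5] P. Ernström, L. Lönnblad and M. Vänttinen, hep-ph/9612408.

[6] C. G. Boyd, A. K. Leibovich and I. Z. Rothstein, hep-ph/9810364.

[7] G. Marchesini and A. H. Mueller, hep-ph/0308284.

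[8] R. Li and J.-X. Wang, arXiv:1007.2368.

[9] E. Braaten and J. Lee, Nucl. Phys. B **586**, 427 (2000); corrected by Y.-Q. Ma, J.-W. Qiu and H. Zhang, Phys. Rev. D **89**, 094029 (2014), Eq. (C11).

[10] F. Feng, Y. Jia and W.-L. Sang, arXiv:2606.23594.

[11] Z. Sun and H.-F. Zhang, arXiv:1809.02426; arXiv:2104.08711.

[12] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

[13] R. Karplus and A. Klein, Phys. Rev. **87**, 848 (1952).

[14] F. A. Berends and W. T. Giele, Nucl. Phys. B **313**, 595 (1989); S. Catani and M. Grazzini, Nucl. Phys. B **570**, 287 (2000). The massless analog of the one-loop current is given by S. Catani and M. Grazzini, Nucl. Phys. B **591**, 435 (2000).

[15] W. Furmanski and R. Petronzio, Phys. Lett. B **97**, 437 (1980); P. Nason and B. R. Webber, Nucl. Phys. B **421**, 473 (1994).
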